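\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\plu}{\mathrm{plu}}
\newcommand{\fav}{\mathrm{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\;\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Three Plus Epsilon Always, Three Minus Epsilon on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomized voting rules can beat the optimal deterministic metric distortion of $3$ in expectation, at the risk of electing a much worse candidate. We show that almost none of this risk is necessary. We give a rule with expected distortion $3-\varepsilon$ whose winner \emph{always} has distortion at most $3+\varepsilon+O(\varepsilon^2)$, and no rule can guarantee less than $3+\varepsilon$. The same rule reaches expected distortion $5/2$ while never exceeding $45/11$, and $7/3$ while never exceeding $17/3$. It selects the best lottery over a relaxed veto core. Among all lotteries over this core, our trade-off is also tight in its second-order term.
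\end{abstract}

\section{Introduction}

In the \emph{metric distortion} model \cite{ABEPS18}, voters and candidates are points of an unknown metric space, and voters rank candidates from nearest to farthest. A voting rule sees only the rankings and tries to elect a candidate with small average distance to the voters. Its \emph{distortion} is its worst-case approximation ratio.

The best possible distortion of a deterministic rule is $3$ \cite{GHS20}, and it is attained by Plurality Veto \cite{KK22} and its simultaneous variant \cite{KK23}. Randomized rules do better in expectation. The first such rule had distortion $2.753$ \cite{CRWW24}. Ye \cite{Ye26} and Frank \cite{Fra26} reached $5/2$ by mixing a maximal lottery with a lottery derived from the veto process. Generalized stable lotteries then gave $2.1441$ \cite{Sha26} and $2.1248$ \cite{CFH26}, close to the lower bound of $2.1126$ \cite{CR22}.

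These two lines of work make different promises. An election is held once, and a deterministic rule vouches for the candidate who actually takes office. A bound on the expectation does not. For instance, the rule of \cite{Ye26,Fra26} gives positive probability to anyone with a single first-place vote, so its winner can be arbitrarily bad. Running such a rule only with small probability, and Plurality Veto otherwise, leaves the worst outcome unchanged. To measure this, we define the \emph{ex-post distortion} of a rule as the worst distortion of any candidate it may elect. How much ex-post distortion must we accept in order to beat $3$ in expectation?

In this paper, we answer this question up to a second-order term. For every $\lambda\in[2/3,1]$, we give a rule with expected distortion at most $1+2\lambda$ and ex-post distortion at most
\begin{equation}\label{eq:main}
1+\frac{2}{\lambda}+\frac{2(1+\lambda)(1-\lambda)^2}{\lambda(3\lambda^2-1)}.
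\end{equation}
Every rule with that expected distortion has ex-post distortion at least $1+2/\lambda$. Thus the least ex-post distortion compatible with expected distortion $3-\varepsilon$ is $3+\varepsilon+\Theta(\varepsilon^2)$. The table gives some values.
\begin{center}
\begin{tabular}{l|cccccc}
expected distortion & $3$ & $2.9$ & $2.8$ & $2.6$ & $5/2$ & $7/3$\\ \hline
ex-post distortion of our rule & $3$ & $3.112$ & $3.252$ & $3.696$ & $45/11$ & $17/3$\\
lower bound for every rule & $3$ & $3.105$ & $3.222$ & $3.5$ & $11/3$ & $4$
\end{tabular}
\end{center}
At $\lambda=1$ we recover the optimal deterministic guarantee. At $\lambda=3/4$ we match the expected distortion of \cite{Ye26,Fra26}, while ex-post distortion drops from unbounded to below $4.1$. To our knowledge, no earlier rule was shown to beat $3$ in expectation with ex-post distortion near $3$. We do not improve the bound of $2.1248$ for rules with no ex-post constraint, and that gap remains open.

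\subsection{Related Work}

The closest work is by Berger, Feldman, Gkatzelis, and Tan \cite{BFGT24}, who study deterministic rules that receive a prediction of the optimal candidate. They add extra score to the predicted candidate in the veto process, and trade accuracy under a correct prediction against robustness to a wrong one. Our relaxed core consists of the candidates who could win after such a boost. Lemma~\ref{lem:safe} and the two-candidate lower bound are counterparts of their robustness analysis. Our task is different: without a prediction, we need one lottery over these candidates that is good against every possible optimum at once.

Other ways to limit the risk of randomization include bounding higher moments \cite{FGMP19} and bounding the size of the support \cite{CGRW26,SS26}. The paper \cite{CGRW26} also bounds the distortion of candidates drawn from maximal and stable lotteries. Asking for ex-ante and ex-post guarantees together is known in fair division as ``best of both worlds'' \cite{AFSV24}. Finally, Lemma~\ref{lem:block} borrows the rank line of \cite{CLRVW25} and the voter-by-voter style of accounting in \cite{CFH26}.

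\section{Preliminaries}

An election has a finite candidate set $C$ and finitely many voters, whose masses $\mu_v$ sum to $1$. Voter $v$ has a strict ranking $\succ_v$ with first choice $\fav(v)$. For $I\subseteq C$, let $\plu(I)$ be the mass of voters whose first choice lies in $I$. We write $I\succ_v j$ if $v$ ranks all of $I$ strictly above $j$, and $s_{I\succ j}$ for the mass of such voters. A \emph{lottery} $D$ is a distribution over $C$, and a rule maps each profile to a lottery.

\paragraph{Metric Distortion.} A pseudometric $d$ on voters and candidates is \emph{consistent} if $j\succ_v k$ implies $d(v,j)\le d(v,k)$. Put $SC(j)=\E_v\, d(v,j)$ and $SC(D)=\sum_j D(j)SC(j)$. A lottery has \emph{distortion} at most $A$ if $SC(D)\le A\min_i SC(i)$ in every consistent metric. It has \emph{ex-post distortion} at most $B$ if $SC(j)\le B\min_i SC(i)$ in every consistent metric, for every $j$ with $D(j)>0$. For a rule, we take the worst case over profiles.

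\paragraph{Biased Metrics.} We need two facts from the biased-metric framework, and include their short proofs. Fix a consistent metric with optimal candidate $i^*$. Let $x_j=d(i^*,j)$ and $I_t=\{j:x_j\le t\}$, and define
\[
m_v(j)=\min_{k:\,j\succeq_v k}x_k,\qquad R_v=\max_{j\succeq_v k}(x_j-x_k),\qquad \ell(D,t)=\sum_{j\notin I_t}s_{I_t\succ j}D(j).
\]

\begin{proposition}[\cite{CR22,CRWW24}]\label{prop:biased}
We have $\E_v R_v\le 2SC(i^*)$. Moreover, for every candidate $j$ and lottery $D$,
\[
SC(j)-SC(i^*)\le \E_v\, m_v(j),\qquad SC(D)-SC(i^*)\le\int_0^\infty \ell(D,t)\dd t.
\]
\end{proposition}

\begin{proof}
If $j\succeq_v k$, then $d(v,j)\le d(v,k)\le d(v,i^*)+x_k$. This gives the bound on $SC(j)$. It also gives $x_j\le d(v,i^*)+d(v,j)\le 2d(v,i^*)+x_k$, so $R_v\le 2d(v,i^*)$. The bound on $SC(D)$ follows because $m_v(j)>t$ exactly when $I_t\succ_v j$.
\end{proof}

\begin{proposition}[\cite{CR22}]\label{prop:metric}
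For every profile and candidate $i$, some consistent metric has $SC(i)=1-\plu(i)$ and $SC(k)=SC(i)+2s_{i\succ k}$ for all $k\ne i$.
\end{proposition}

\begin{proof}
Join each voter who ranks $i$ first to $i$ by an edge of length $0$, and to all other candidates by edges of length $2$. Join each remaining voter to the candidates she ranks below $i$ by edges of length $3$, and to the other candidates by edges of length $1$. After contracting the zero-length edges, every edge has length at least $1$. A path between the ends of a length-$2$ edge therefore has length at least $2$. A path between the ends of a length-$3$ edge, other than that edge, has at least three edges or has lengths $1+2$ through $i$. So the shortest-path metric preserves all edge lengths, and it has the stated costs.
\end{proof}

\section{In Search of a Good Lottery over Safe Candidates}

It is easy to list candidates who are safe to elect. The difficulty is that an unsafe candidate cannot simply be deleted. She may be terrible in one consistent metric and optimal in another, so the lottery must compete with her without ever choosing her.

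Since $R_v\ge x_{\fav(v)}$, a lottery would have distortion $1+2\lambda$ if
\begin{equation}\label{eq:naive}
\sum_{j\notin I}s_{I\succ j}D(j)+\lambda\,\plu(I)\le\lambda\qquad\text{for all nonempty } I\subseteq C.
\end{equation}
This condition fits well with veto. Suppose $I$ maximizes the left side. Adding an outside candidate to $I$ does not increase it, so for each of her supporters, enough voters must rank her below all of $I$. Those voters can veto her score away. The winner of a suitable veto process then lies in $I$ and is safe. In other words, wherever \eqref{eq:naive} is most violated, there is a safe candidate to whom we can move probability.

Unfortunately, \eqref{eq:naive} can be infeasible. When $I$ is the set of all first choices, it rules out any candidate whom even one voter ranks below all of $I$. A compromise candidate whom nearly everyone ranks second may be of this kind, and the lottery needs such candidates.

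The remedy is to use more of $R_v$. The bound $R_v\ge x_{\fav(v)}$ cuts the ranking at its first position, but we may cut it anywhere. We call the cut point a \emph{pivot}. Moving the pivot slightly down the ranking, with probability $O((1-\lambda)^2)$, makes the condition feasible and barely affects the veto argument.

\section{Veto Core $+$ Lottery $=$ Both Guarantees}

Fix $\nu\in(0,1]$. The \textbf{$\nu$-core} $W_\nu$ is the set of candidates $j$ for which there are numbers $y(v,k)\ge0$ with
\[
\sum_k y(v,k)\le\mu_v,\qquad \sum_v y(v,k)=\nu\,\plu(k),\qquad y(v,k)>0\ \Longrightarrow\ j\succeq_v k.
\]
That is, each candidate $k$ has score $\nu\,\plu(k)$, and all scores can be vetoed by voters who like $j$ at least as much as $k$. For $\nu=1$ this is the matching condition of \cite{GHS20}, or the plurality veto core of \cite{KK23}.

Our rule, the \textbf{$\nu$-core lottery}, returns a lottery of least distortion among those supported on $W_\nu$. Membership in $W_\nu$ is a flow problem. The best lottery is found by the linear program of \cite{GKM17}, with the probabilities outside $W_\nu$ set to zero. So the rule runs in polynomial time.

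\begin{theorem}\label{thm:ub}
Let $\lambda\in[2/3,1]$ and $\nu=(3\lambda^2-1)/(\lambda^2+2\lambda-1)$. The $\nu$-core lottery has distortion at most $1+2\lambda$ and ex-post distortion at most $1+2/\nu$, which equals \eqref{eq:main}.
\end{theorem}

We prove four lemmas. The first gives the ex-post guarantee.

\begin{lemma}\label{lem:safe}
Every $j\in W_\nu$ satisfies $SC(j)\le(1+2/\nu)SC(i^*)$ in every consistent metric.
\end{lemma}

\begin{proof}
Write $M=\E_v\, m_v(j)$ and $R=\E_vR_v$. We have $m_v(j)\le x_k$ whenever $y(v,k)>0$, and $m_v(j)\le x_j$ always. The numbers $y(v,k)$ sum to $\nu$, so
\[
M\le \nu\,\E_v\, x_{\fav(v)}+(1-\nu)x_j\le\nu R+(1-\nu)x_j.
\]
Also $x_j\le m_v(j)+R_v$ for every voter, so $x_j\le M+R$. Substituting gives $\nu M\le R$, and Proposition~\ref{prop:biased} finishes the proof.
\end{proof}

We now define the feasible version of \eqref{eq:naive}. Write $z_+=\max\{z,0\}$, and set
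\[
\delta=1-\lambda\le\frac13,\qquad c=\frac1{2-4\delta},\qquad h(u)=c\,(\delta-u)_+^2,\qquad g(u)=u+h(1-u)
\]
for $u\in[0,1]$. The function $h$ is nonincreasing, with $h(0)\le1/6$. The function $g$ increases from $0$ to $1+h(0)$, with slope at least $1$. A direct calculation shows that
\begin{equation}\label{eq:nu}
\nu=\frac{\lambda-h(0)}{1+h(0)}.
\end{equation}

Given a lottery $D$ and a nonempty set $I$, let $a_v(I)$ be the $D$-mass of the longest initial segment of $v$'s ranking contained in $I$. Let $b_v(I)$ be the $D$-mass of the candidates $v$ ranks below all of $I$, so that $\ell(D,t)=\E_v\, b_v(I_t)$. Define
\[
\varphi_v(I)=g\bigl(b_v(I)\bigr)+\bigl(\lambda-h(a_v(I))\bigr)\cdot\mathbf 1[\fav(v)\in I],\qquad \Phi_D(I)=\E_v\,\varphi_v(I).
\]
With $h=0$, this would be the left side of \eqref{eq:naive}.

\begin{lemma}\label{lem:pivot}
If $\Phi_D(I)\le\lambda$ for every nonempty $I$, then $D$ has distortion at most $1+2\lambda$.
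\end{lemma}

\begin{proof}
Each voter $v$ draws a pivot $q$. With probability $1-h(0)/\lambda$, she takes $q=\fav(v)$. Otherwise she draws a depth $U\in[0,\delta]$, distributed so that
\[
\mathbb P[\text{a depth is drawn and } U\ge u]=h(u)/\lambda\qquad\text{for all } u\in[0,1].
\]
She then takes the highest-ranked $q$ with $D(\{j:j\succeq_v q\})>U$.

Say that $v$ \emph{splits} $I$ if some $j\succeq_v q$ lies outside $I$ and some $k\preceq_v q$ lies in $I$. She splits $I_t$ exactly when $\min_{k\preceq_v q}x_k\le t<\max_{j\succeq_v q}x_j$. These values of $t$ form an interval of length at most $R_v$.

There are two ways for $v$ not to split a nonempty set $I$.
\begin{enumerate}[label=(\arabic*)]
\item $I\succ_v q$. Then a depth was drawn, and $U$ is at least the mass strictly above $q$, which is at least $1-b_v(I)$. This has probability at most $h(1-b_v(I))/\lambda$.
\item Every $j\succeq_v q$ lies in $I$. Then $\fav(v)\in I$, and if a depth was drawn, then $U<a_v(I)$. This has probability at most $(1-h(a_v(I))/\lambda)\cdot\mathbf 1[\fav(v)\in I]$.
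\end{enumerate}
Hence $\lambda\,\mathbb P[v\text{ splits }I]\ge\lambda-\varphi_v(I)+b_v(I)$. Take $I=I_t$, average over voters, and use $\Phi_D(I_t)\le\lambda$ to get $\ell(D,t)\le\lambda\,\E_v\mathbb P[v\text{ splits }I_t]$. Integrating gives $\int_0^\infty\ell(D,t)\dd t\le\lambda\,\E_vR_v$, and Proposition~\ref{prop:biased} applies.
\end{proof}

Call a nonempty set \emph{critical} for $D$ if it maximizes $\Phi_D$ among nonempty sets.

\begin{lemma}\label{lem:critical}
Let $D$ be any lottery. Every critical set contains a member of $W_\nu$, and the union of two intersecting critical sets is critical.
\end{lemma}

\begin{proof}
Let $I$ be critical and let $K\subseteq C\setminus I$. Let $N(K)$ be the mass of voters who rank some member of $K$ below all of $I$. Consider replacing $I$ by $I\cup K$. The first term of $\varphi_v$ decreases only for voters counted by $N(K)$, and by at most $1+h(0)$. The second term never decreases, and it increases by at least $\lambda-h(0)$ when $\fav(v)\in K$. Since $I$ is critical, \eqref{eq:nu} gives
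\[
N(K)\ge\nu\,\plu(K)\qquad\text{for all }K\subseteq C\setminus I.
\]
By the fractional version of Hall's theorem, we can assign the score $\nu\,\plu(k)$ of every $k\notin I$ to voters who rank $k$ below all of $I$, with each voter $v$ receiving at most $\mu_v$.

The unused voter mass is $1-\nu\,\plu(C\setminus I)\ge\nu\,\plu(I)$. If $\plu(I)=0$, let $j$ be any member of $I$. Otherwise, run Plurality Veto \cite{KK22} inside $I$ with scores $\nu\,\plu(k)$. Taking turns, each voter spends her unused mass on her least favorite member of $I$ with positive score, and moves to the next such member whenever a score reaches zero. All scores are eventually exhausted. Let $j$ be the last candidate whose score reaches zero. In both stages, a voter receives score from $k$ only if she ranks $j$ at least as high as $k$. Hence $j\in W_\nu$.

For the second claim, let $I\cap I'\neq\emptyset$. Then $b_v(I\cup I')$ is the smaller of $b_v(I)$ and $b_v(I')$, and $b_v(I\cap I')$ is at least the larger. The second term of $\varphi_v$ is a nondecreasing function of the number of candidates in the longest initial segment contained in the set. For $I\cap I'$ this number is the smaller of the two, and for $I\cup I'$ it is at least the larger. Therefore
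\[
\Phi_D(I\cup I')+\Phi_D(I\cap I')\ge\Phi_D(I)+\Phi_D(I').
\]
If $I$ and $I'$ are both critical, then $I\cup I'$ must be critical too.
\end{proof}

The last lemma concerns a single voter $v$. Tile $[0,1]$ with one interval of length $D(j)$ for each candidate $j$, ordered from $v$'s least favorite to her favorite. Let $G_v(I)$ be the integral of $g$ over the intervals of the members of $I$. Put
\[
\theta=\lambda-\int_0^1 g=\lambda-\frac12-\int_0^1h.
\]
Since $\int_0^1 h\le \delta h(0)\le1/18$, we have $\theta>0$.

\begin{lemma}\label{lem:block}
Let $w=D(I)>0$ and $\kappa=\min\{w,\ \lambda-(1-w)/2\}$. Then $\kappa>0$, and for every voter $v$,
\[
\kappa\,\bigl(\varphi_v(I)-\lambda\bigr)\le G_v(I)-\lambda w+\theta\cdot\mathbf 1[\fav(v)\in I].
\]
\end{lemma}

\begin{proof}
Positivity holds because $\lambda>1/2$. Write $p=1-w$, $a=a_v(I)\le w$, and $b=b_v(I)\le p$. The intervals of $I$ cover $[1-a,1]$, and their remaining length $w-a$ lies to the right of $b$. Since $g$ has slope at least $1$,
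\begin{equation}\label{eq:G}
G_v(I)\ge\int_{1-a}^1g+(w-a)g(b)+\frac{(w-a)^2}2=\frac{w^2}2+ap+\int_0^ah+(w-a)g(b).
\end{equation}

First suppose $\fav(v)\notin I$. Then $a=0$ and $\varphi_v(I)=g(b)\ge0$. By \eqref{eq:G}, it suffices to show $\lambda(w-\kappa)\le w^2/2$. We have $w-\kappa=(w-(2\lambda-1))_+/2$, so this follows from $\lambda w-w^2\le\lambda^2/4\le\lambda(2\lambda-1)$.

Now suppose $\fav(v)\in I$, so that $\varphi_v(I)-\lambda=g(b)-h(a)$. Let $H(u)=\int_u^1h$. By \eqref{eq:G}, the right side of the lemma minus the left side is at least
\[
E:=\kappa h(a)-H(a)+\frac{p^2}2-p(\delta-a)+(w-a-\kappa)g(b).
\]
We show that $E\ge0$ in two cases.

\emph{Case 1: $w-a>\kappa$.} Then $\kappa=\lambda-p/2$, and the last term of $E$ is nonnegative. Let $\sigma=(\delta-a)_+$, so $h(a)=c\sigma^2$ and $H(a)=c\sigma^3/3$. Minimizing over $p$,
\[
E\ge\lambda c\sigma^2-\frac{c\sigma^3}3+\frac{p^2}2-p\Bigl(\sigma+\frac{c\sigma^2}2\Bigr)
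\ge\sigma^2\left[c\Bigl(\lambda-\frac\sigma3\Bigr)-\frac12\Bigl(1+\frac{c\sigma}2\Bigr)^2\right].
\]
The bracket is decreasing in $\sigma\in[0,\delta]$. At $\sigma=\delta$ it equals
\[
\frac{16(1-2\delta)(1-4\delta/3)-(4-7\delta)^2}{32(1-2\delta)^2}=\frac{\delta(8-19\delta)}{96(1-2\delta)^2}\ge0.
\]

\emph{Case 2: $w-a\le\kappa$.} We use $g(b)\le g(p)=p+h(w)$ and $H(a)\le(w-a)h(a)+H(w)$. These give
\[
E\ge(\kappa+a-w)\bigl(h(a)-h(w)\bigr)+p\Bigl(\lambda-\frac p2-\kappa\Bigr)-H(w).
\]
The first two terms are nonnegative. If $w\ge\delta$, then $H(w)=0$ and we are done. If $w<\delta$, then $p\ge\lambda$. Using $\kappa\le w$ and $2\lambda-1\ge\delta$, we also have
\[
\lambda-\frac p2-\kappa\ge\frac{2\lambda-1-w}2\ge\frac{\delta-w}2.
\]
So the second term is at least $(\delta-w)/3$, while $H(w)\le h(0)(\delta-w)\le(\delta-w)/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Lemma~\ref{lem:safe} gives the ex-post bound. By Lemma~\ref{lem:pivot}, it remains to find a lottery $D$ on $W_\nu$ with $\max_I\Phi_D(I)\le\lambda$.

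For a lottery $D$ on $W_\nu$, let $\Gamma(D)$ be the set of lotteries supported on those members of $W_\nu$ that lie in some critical set for $D$. By Lemma~\ref{lem:critical}, both $W_\nu$ and $\Gamma(D)$ are nonempty. The set $\Gamma(D)$ is convex. The graph of $\Gamma$ is closed, because there are finitely many sets $I$ and each $\Phi_D(I)$ is continuous in $D$. Kakutani's theorem gives a lottery $D\in\Gamma(D)$.

By Lemma~\ref{lem:critical}, the inclusion-maximal critical sets for $D$ are pairwise disjoint. They cover the support of $D$, since $D\in\Gamma(D)$. Let $I^1,\dots,I^n$ be those with positive mass, and let $\kappa_1,\dots,\kappa_n>0$ be their weights from Lemma~\ref{lem:block}. For each voter, the intervals of these sets tile $[0,1]$, and her first choice lies in at most one of the sets. Summing Lemma~\ref{lem:block} over the sets gives
\[
\sum_{k=1}^n\kappa_k\bigl(\varphi_v(I^k)-\lambda\bigr)\le\int_0^1g-\lambda+\theta=0.
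\]
Now average over voters. Every $I^k$ attains the maximum of $\Phi_D$, so this maximum is at most $\lambda$.
\end{proof}

\section{No Rule Can Do Much Better}

Two candidates already force the first two terms of \eqref{eq:main}.

\begin{theorem}\label{thm:lb}
Let $\lambda\in(0,1]$. Every rule with distortion at most $1+2\lambda$ has ex-post distortion at least $1+2/\lambda$.
\end{theorem}

\begin{proof}
Let a share $\pi\in(\lambda/(1+\lambda),1)$ of the voters prefer $j$ to $k$, and let the rest prefer $k$. By Proposition~\ref{prop:metric}, electing $k$ with certainty has distortion at least $1+2\pi/(1-\pi)>1+2\lambda$. So the rule elects $j$ with positive probability. By the same proposition, $j$ has distortion at least $1+2(1-\pi)/\pi$. This tends to $1+2/\lambda$ as $\pi$ decreases to $\lambda/(1+\lambda)$.
\end{proof}

To match Theorem~\ref{thm:lb} exactly, we would want Theorem~\ref{thm:ub} to hold with $\nu=\lambda$. By \eqref{eq:nu}, what we obtain is
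\[
\lambda-\nu=\frac{(1+\lambda)h(0)}{1+h(0)}=(1-\nu)^2+O\bigl((1-\nu)^3\bigr).
\]
The next theorem shows that this loss is unavoidable for lotteries over the core, including its leading constant.

\begin{theorem}\label{thm:core-lb}
Let $\nu\in(0,1)$. If a rule always returns a lottery supported on $W_\nu$ and has distortion at most $1+2\lambda$, then
\[
\lambda-\nu\ge\frac{(1+\nu)(1-\nu)^2}{2(2-\nu^2)}=(1-\nu)^2-O\bigl((1-\nu)^3\bigr).
\]
\end{theorem}

\begin{proof}
We use one profile and two kinds of metrics. Take $0<\pi<\nu/(1+\nu)$ and $0<\eta<1-\pi$. The candidates are $j$, a set $Z$ of $n$ compromise candidates, and a set $T$ of $n$ personal favorites. There are three groups of voters, and within each group all orders inside each displayed block are equally common.
\begin{itemize}
\item Mass $\pi$ ranks $j\succ Z\succ T$.
\item For each $t\in T$, mass $(1-\pi-\eta)/n$ ranks $t\succ Z\succ T\setminus\{t\}\succ j$.
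\item Mass $\eta$ ranks $T\succ j\succ Z$.
\end{itemize}
Only the first group ranks $j$ above any member of $T$, and $\pi<\nu(1-\pi)=\nu\,\plu(T)$. Hence $j\notin W_\nu$. The rule's lottery therefore puts some mass $m$ on $Z$ and mass $1-m$ on $T$.

First apply Proposition~\ref{prop:metric} to $j$. Since $s_{j\succ t}=\pi$ for $t\in T$ and $s_{j\succ z}=\pi+\eta$ for $z\in Z$,
\[
\lambda(1-\pi)\ge\pi+\eta m.
\]
Next apply it to each $z\in Z$. Here $\plu(z)=0$, $s_{z\succ t}\ge1-\eta-1/n$ for $t\in T$, and $s_{z\succ z'}=1/2$ for every other $z'\in Z$. Averaging over $z$ gives
\[
\lambda\ge(1-m)\Bigl(1-\eta-\frac1n\Bigr)+\frac m2\Bigl(1-\frac1n\Bigr)\ge1-\eta-\frac m2-\frac1n.
\]
Eliminating $m$, we get $\lambda(1-\pi)\ge\pi+2\eta(1-\eta-\lambda-1/n)$. Let $n\to\infty$, $\pi\to\nu/(1+\nu)$, and $\eta\to(1-\nu)/2$ through rational values. Then
\[
\lambda\ge\nu+(1-\nu^2)\Bigl(\frac{1+\nu}2-\lambda\Bigr),
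\]
which rearranges to the claim.
\end{proof}

\section{Discussion}

Veto and randomization play separate roles in our rule. Veto decides who may win, and the lottery decides how often each of them does. The two fit together because of Lemma~\ref{lem:critical}: a set of candidates that the lottery serves worst always contains someone who is safe to elect. As a result, near distortion $3$, the exchange rate between the expected outcome and the worst outcome is the same for arbitrary elections as for elections with two candidates.

We leave two questions open. The first is whether the two-candidate bound of Theorem~\ref{thm:lb} is exact. By Theorem~\ref{thm:core-lb}, lotteries over the $\lambda$-core do not attain it, so a proof would need to certify safety for more candidates. The second is what happens below expected distortion $7/3$. If Theorem~\ref{thm:lb} is tight all the way down to the optimal expected distortion, which lies between $2.1126$ and $2.1248$, then some optimal randomized rule never elects a candidate of distortion above $4.6$.

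\end{document}
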